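# Complete long-time expansion of the coupled nonlinear Schrödinger equation in weighted Sobolev spaces, with sharp remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the focusing coupled nonlinear Schrödinger equation and its matrix generalization, for data with $\langle x\rangle^sq_0\in L^2$ and no spectral singularities. The eigenvalues may have any multiplicity. For every $s>1/2$ that is not a half-integer, an explicit recursion gives a long-time expansion with remainder $O(t^{-s/2-1/4})$, uniformly in $x$. We prove that this rate is sharp. For the class $H^{1,2}$ treated by Huang, Ling and Zhang the remainder is $O(t^{-5/4})$, where the best earlier bound was $O(t^{-3/4})$. This gain requires a new term, which displaces the solitons by an amount of order $t^{-1}\log t$.

## 1 Introduction

The coupled nonlinear Schrödinger (CNLS) equation models polarized light in a fibre, and its matrix version describes spinor Bose–Einstein condensates. Both are cases of
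$$
iq_t+\tfrac12q_{xx}+qq^\dagger q=0,\qquad q(x,0)=q_0(x)\in\mathbb C^{n_1\times n_2}.\tag{1.1}
$$
Manakov's CNLS equation [20] has $(n_1,n_2)=(1,2)$, and the scalar NLS equation has $n_1=n_2=1$. We write $H^{k,s}=\{f\in H^k(\mathbb R):\langle x\rangle^sf\in L^2\}$.

For the defocusing scalar equation, Zakharov and Manakov [26] found the leading long-time term, and Its [14] related it to parabolic cylinder functions. Using their steepest descent method [6], Deift and Zhou obtained a complete expansion for Schwartz data [7] and the error $O(t^{-3/4+\varepsilon})$ for $H^{1,1}$ data [8]. The $\bar\partial$ method [21] removed the $\varepsilon$, both in the defocusing case [9] and in the focusing case [2]. Perturbations of one soliton were studied in [5] and, for $H^{0,s}$ with $1/2<s\le1$, in [4].

Less is known about higher-order terms when the data have finite decay. Liu and Yang [19] computed a further term for the defocusing scalar equation. Jendrej and Salvi [15] treated small scalar data in $H^{1,2k+1}$, with general polynomial nonlinearities, and obtained a remainder $O(t^{-k-1/2-\delta})$ for some $\delta>0$.

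For the CNLS equation, Geng and Liu [11] found the leading term for Schwartz data. Huang, Ling and Zhang [13] allowed $H^{1,2}$ data with simple eigenvalues and proved the error bound $O(t^{-3/4+\varepsilon})$. Huang, Ling and Su [12] improved this to $O(t^{-3/4})$ for $H^{1,1}$ data, again with simple eigenvalues. A $2\times2$ matrix case is treated in [23].

In this work we determine the exact relation between the decay of the data and the accuracy of the expansion. We need neither smallness nor derivatives of $q_0$, and we allow multiple eigenvalues. To our knowledge the result is new even for the scalar equation.

The proof uses several known ideas.

- As in [5, 13], Darboux matrices remove the eigenvalues. We describe these matrices by subspaces, in the spirit of [22].
- We extend the reflection coefficient off the real line by a pseudoanalytic extension of Dyn'kin's type [10].
- The parameters of our local model depend on the spectral variable, as in work on generalized sine kernels [16, 17].
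- A positive definite jump has bounded factors [25]. In [13] this bounds the conjugating matrix. We apply it to the whole solution, so that the error can be estimated without solving an integral equation.

To state the result, put
$$
\xi=-\frac{x}{2t},\quad z=\lambda-\xi,\quad t\theta=\lambda x+\lambda^2t,\quad \Lambda=\operatorname{diag}(I_{n_1},-I_{n_2}),\quad m=\lfloor s-\tfrac12\rfloor,
$$
and $f^\sharp(\lambda)=f(\bar\lambda)^\dagger$. The symbol $\operatorname{pp}$ denotes the sum of the principal parts at the indicated points.

Section 2 attaches to $q_0$ a reflection coefficient $R$ and a set $\mathcal Z\subset\mathbb C_+$ of eigenvalues of total multiplicity $N$. It also defines rational vector functions $w_1,\dots,w_N$, which play the role of norming constants. Section 3.2 constructs from $R$ and $\xi$ a block diagonal function $\Delta(\lambda)$ and a matrix polynomial $A(\lambda)$.

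For $\lambda$ near $\xi$ define
$$
\kappa_1=-\frac{\log(I+AA^\sharp)}{2\pi},\qquad \kappa_2=-\frac{\log(I+A^\sharp A)}{2\pi},
$$
$$
u=t^{-1/2}e^{2it\xi^2}(4t)^{-i\kappa_1}\gamma(\kappa_1)A,\qquad \gamma(\kappa)=\frac{e^{\pi\kappa/2-3\pi i/4}}{\sqrt{2\pi}}\Gamma(1+i\kappa).
$$
With $(\nu)_j=\nu(\nu+1)\cdots(\nu+j-1)$, let
$$
\begin{aligned}
P_{2k}&=\frac1{k!\,(8tz^2)^k}\begin{pmatrix}i^k(-i\kappa_1)_{2k}&0\\0&(-i)^k(i\kappa_2)_{2k}\end{pmatrix},\\
P_{2k+1}&=\frac1{2z\,k!\,(8tz^2)^k}\begin{pmatrix}0&(-i)^k(1+i\kappa_1)_{2k}\,u\\-i^ku^\sharp(1-i\kappa_1)_{2k}&0\end{pmatrix}.
\end{aligned}\tag{1.2}
$$
Starting from $B_0=I$, define
$$
E_j=\operatorname{pp}_\xi\sum_{l=1}^jB_{j-l}P_l,\qquad B_j=E_j-\sum_{l=1}^jB_{j-l}P_l,\qquad E=I+\sum_{j=1}^{m+1}E_j.\tag{1.3}
$$

**Theorem 1.** *Let $s>1/2$ with $s-1/2\notin\mathbb N$, and let $q_0\in H^{0,s}$ have no spectral singularities (Assumption 2.1). Then, as $t\to+\infty$,*
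$$
q(x,t)=2\big(\operatorname*{Res}_{\lambda=\xi}E\big)_{12}-2X_1G^{-1}X_2^\dagger+O(t^{-s/2-1/4})\tag{1.4}
$$
*in $L^\infty(\mathbb R_x)$. Here $X_1$ and $X_2$ are the first $n_1$ and the last $n_2$ rows of $X$, and*
$$
f_i=\operatorname{pp}_{\mathcal Z}\big(E\Delta e^{-it\theta\Lambda}w_i\big),\qquad X=\lim_{\lambda\to\infty}\lambda[f_1,\dots,f_N],\qquad G_{ji}=\frac1{2\pi i}\int_{\mathbb R}f_j^\dagger f_i\,d\lambda .
$$
*The implied constant depends only on $s,n_1,n_2,\mathcal Z,N$ and a bound for $\|R\|_{H^s}$.*

**Theorem 2.** *Let $s$ be as above and let $0<\omega(t)\to0$. There are arbitrarily small data $q_0\in H^{1,s}$ for which the explicit terms in (1.4) vanish on $x\ge0$, while*
$$
\limsup_{t\to\infty}\frac{t^{s/2+1/4}\,|q(0,t)|}{\omega(t)}=\infty .
$$

**Remark 1.** The term $E_j$ is block off-diagonal for odd $j$ and block diagonal for even $j$. Its coefficients are $O(t^{-j/2}\log^{j-1}t)$, by (3.10). The recursion begins with
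$$
E_1=\frac1{2z}\begin{pmatrix}0&u\\-u^\dagger&0\end{pmatrix},\qquad
E_2=\frac1{4z}\begin{pmatrix}u'u^\dagger&0\\0&u'^\dagger u\end{pmatrix}+\frac{C+zC'}{8tz^2}.
$$
Here $C=\operatorname{diag}(\kappa_1-i\kappa_1^2,\ \kappa_2+i\kappa_2^2)$, primes are $\lambda$-derivatives, and $u,u',C,C'$ are evaluated at $\xi$. In particular, $q_0\in H^{0,2}$ gives
$$
q=u(\xi)-2X_1G^{-1}X_2^\dagger+O(t^{-5/4}),\qquad E=I+E_1+E_2.\tag{1.5}
$$
For simple eigenvalues one can take $w_i=v_i/(\lambda-\lambda_i)$. Then $X$ has columns $\varphi_i=(E\Delta e^{-it\theta\Lambda})(\lambda_i)v_i$, and $G_{ji}=\varphi_j^\dagger\varphi_i/(\lambda_i-\bar\lambda_j)$. The formulas in [12, 13] have this form with $E=I+E_1$.

**Remark 2.** For half-integer $s$ we obtain only $O(t^{-s/2-1/4+\varepsilon})$, by lowering $s$. For rapidly decaying data, (1.4) is an expansion to every order.

The term $E_2$ cannot be omitted from (1.5). Take $n_1=N=1$, $\lambda_1=\xi_1+i\eta_1$ and $\kappa=-\frac1{2\pi}\log(1+|R|^2)$. Suppose $\kappa'(\xi_1)\neq0$, which forces $\kappa(\xi_1)\ne0$. If $\varphi^{(1)},\varphi^{(2)}$ are the blocks of $\varphi_1$, the soliton term has modulus $2\eta_1\operatorname{sech}\log(|\varphi^{(1)}|/|\varphi^{(2)}|)$.

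Both blocks of $v_1$ are nonzero (Section 2). So on the line $x=-2\xi_1t+x_0$, with $x_0$ large and fixed, the ratio $|\varphi^{(1)}|/|\varphi^{(2)}|$ stays in a compact subset of $(1,\infty)$. By (3.6) and (B.3), $t|u|^2=-\kappa$ and $u'=-i\kappa'(\log t)u+O(t^{-1/2})$ at $\xi$. Hence
$$
E_2(\lambda_1)=\frac{\kappa\kappa'(\xi)}{4\eta_1}\,\frac{\log t}{t}\operatorname{diag}(1,-\Pi)+O(t^{-1}),
$$
where $\Pi$ is the orthogonal projection onto $A(\xi)^\dagger$. This shifts the argument of $\operatorname{sech}$ by an amount of exact order $t^{-1}\log t$. The formula without $E_2$ therefore has an error of exactly that order.

Section 2 sets up the scattering data and the Riemann–Hilbert problem (RHP). Section 3 proves both theorems. Appendix A contains three auxiliary proofs, and Appendix B verifies the local model.

**Remark 3 (notation).** Matrices of size $n_1+n_2$ are split into blocks as $\Lambda$ is. We write $U(Y)=\begin{pmatrix}I&Y\\0&I\end{pmatrix}$ and $L(Y)=\begin{pmatrix}I&0\\Y&I\end{pmatrix}$. Functions of matrices are defined by the holomorphic functional calculus, with principal branches.

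## 2 Scattering theory for the focusing matrix equation

Equation (1.1) is globally well posed in $L^2$ and in $H^1$, and it preserves the Schwartz class. The scalar proofs [3] apply unchanged, since they use only Strichartz estimates, conservation of mass and the gauge invariant cubic form of the nonlinearity.

The Lax pair is
$$
\Phi_x=i(Q-\lambda\Lambda)\Phi,\qquad \Phi_t=\Big(i\lambda(Q-\lambda\Lambda)+\tfrac12(Q_x+iQ^2)\Lambda\Big)\Phi,\qquad Q=\begin{pmatrix}0&q\\q^\dagger&0\end{pmatrix}.
$$
Let $\mu^\pm e^{-it\theta\Lambda}$ be the Jost solutions, with $\mu^\pm\to I$ as $x\to\pm\infty$. Let $F(\lambda;x,t)$ consist of the first block column of $\mu^-$ and the second block column of $\mu^+$. We use two standard facts [1, Chapter 4].

**(S1)** For $q\in L^1_x$ and real $\lambda$, the matrices $\mu^\pm$ are unitary with determinant one, and
$$
F=\mu^+\begin{pmatrix}a&0\\be^{2it\theta}&I\end{pmatrix},\qquad a^\dagger a+b^\dagger b=I.\tag{2.1}
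$$
The functions $F$ and $a$ are holomorphic in $\mathbb C_+$, continuous up to $\mathbb R$, and tend to $I$ at infinity. They depend continuously on $q\in L^1_x$ in the supremum norm, and $\det F=\det a$.

**(S2)** For Schwartz solutions, $a$ and $b$ do not depend on $t$, and $Fe^{-it\theta\Lambda}$ solves both Lax equations. Moreover $F-I$ and $a-I$ are $O(\lambda^{-1})$, and $q=2\lim_{\lambda\to\infty}\lambda F_{12}$.

**Assumption 2.1.** We have $q_0\in H^{0,s}$ with $s>1/2$ and $s-1/2\notin\mathbb N$, and $\det a$ has no real zero.

Then $\det a$ has finitely many zeros $\lambda_1,\dots,\lambda_N\in\mathbb C_+$, repeated by multiplicity. They form the set $\mathcal Z$.

The next lemma is proved in Appendix A. For integer indices compare [18, 27].

**Lemma 1.** *The map $q_0\mapsto(a-I,b)$ is continuous from $H^{0,s}$ to $H^s$. The map $q_0\mapsto-(ba^{-1})^\dagger$ is a diffeomorphism between neighbourhoods of $0$ in $H^{1,s}$ and $H^{s,1}$.*

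A *Darboux matrix* is a product
$$
T=\prod_{j=1}^N\Big(I-\frac{\lambda_j-\bar\lambda_j}{\lambda-\bar\lambda_j}\Pi_j\Big),
$$
where the $\Pi_j$ are rank-one orthogonal projections. It satisfies $T^\sharp=T^{-1}$.

**Lemma 2.** *For $Y=a$ or $Y=F$, there is a unique Darboux matrix $T_Y$ such that $T_Y^{-1}Y$ is holomorphic and invertible in $\mathbb C_+$.*

*Proof.* Choose $\Pi_1$ with $\Pi_1Y(\lambda_1)=0$. Multiplying $Y$ on the left by the inverse of the first factor preserves holomorphy and removes one zero of the determinant. Repeat this $N$ times.

If $T$ and $\tilde T$ are two choices, then $\tilde T^{-1}T$ and its inverse have no poles in $\overline{\mathbb C}_+$. By symmetry they have none in $\mathbb C_-$, so $\tilde T^{-1}T=I$. ∎

Define
$$
a_0=T_a^{-1}a,\qquad R=-(ba_0^{-1})^\dagger,\qquad W(\lambda)=\operatorname{diag}(a_0,I)\,F(\lambda;0,0)^{-1}.
$$
The space $H^s$ is an algebra and is stable under smooth functions vanishing at zero. Hence $R\in H^s$.

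The discrete data form the space
$$
\mathcal W_0=\{\operatorname{pp}_{\mathcal Z}(W\phi):\ \phi\text{ a vector function holomorphic near }\mathcal Z\}.
$$
Its dimension is $N$, the number of zeros of $\det F$. Let $w_1,\dots,w_N$ be any basis.

At a simple eigenvalue the principal parts are the multiples of $v_i/(\lambda-\lambda_i)$, where $v_i$ spans $\operatorname{diag}(a_0(\lambda_i),I)\ker F(\lambda_i;0,0)$. Both blocks of $v_i$ are nonzero, because each block column of $F$ has full rank.

Let $\mathcal H_\pm$ be the $L^2$ Hardy spaces of $\mathbb C_\pm$.

**Riemann–Hilbert Problem 1.** *Find $M$ with $M-I\in\mathcal H_\pm$ in $\mathbb C_\pm$ and $M_+=M_-V$ on $\mathbb R$, where*
$$
V=\begin{pmatrix}I+RR^\dagger&-Re^{-2it\theta}\\-R^\dagger e^{2it\theta}&I\end{pmatrix}.
$$

The jump $V=U(-Re^{-2it\theta})\,U(-Re^{-2it\theta})^\dagger$ is positive definite, uniformly in $x$ and $t$. The following lemma, proved in Appendix A, therefore applies.

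**Lemma 3.** *Let $J$ be Hermitian on $\mathbb R$, with $c^{-1}\le J\le c$ and $J-I\in L^2$. There is a unique $Y\in I+\mathcal H_\pm$ with $Y_+=Y_-J$. It satisfies $Y^\sharp=Y^{-1}$ and $\|Y^{\pm1}\|\le\sqrt c$ on $\mathbb C\setminus\mathbb R$. For two such jumps, $\|Y_\pm-\tilde Y_\pm\|_{L^2}\lesssim_c\|J-\tilde J\|_{L^2}$.*

## 3 The long-time expansion

Put
$$
\sigma=s-\tfrac12\in(m,m+1),\qquad \epsilon_t=t^{-(\sigma+1)/2}=t^{-s/2-1/4}.
$$
Fix $c_0\in(0,1]$ with $\operatorname{Im}\lambda_j\ge3c_0$ for all $j$. Implied constants have the dependence stated in Theorem 1. In particular they do not depend on $x$ or $t$.

### 3.1 Separation of the discrete spectrum

Let $\mathcal R$ be the space of rational vector functions that vanish at infinity and have poles only in $\mathcal Z$, of order at most $N$. It is finite dimensional, and we give it the $L^2(\mathbb R)$ inner product. Put $\ell(f)=\lim_{\lambda\to\infty}\lambda f$.

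A matrix $g$ holomorphic near $\mathcal Z$ acts on $\mathcal R$ by $g\cdot f=\operatorname{pp}_{\mathcal Z}(gf)$, and this action is multiplicative. For a subspace $\mathcal W$ with basis $f_1,\dots,f_N$, form $X$ and $G$ as in Theorem 1 and set
$$
\mathcal Q(\mathcal W)=-2X_1G^{-1}X_2^\dagger=-4\pi i\,(\ell\,\Pi_{\mathcal W}\,\ell^*)_{12}.\tag{3.1}
$$
Here $\Pi_{\mathcal W}$ is the orthogonal projection onto $\mathcal W$.

**Lemma 4.** *(a) Let $T=I+T_1/\lambda+\cdots$ be a Darboux matrix and $\mathcal W_T=\{\operatorname{pp}_{\mathcal Z}(T^{-1}\phi)\}$. Then $2(T_1)_{12}=\mathcal Q(\mathcal W_T)$.*

*(b) If $g$ is holomorphic and $|g-I|\le\varepsilon$ on $\operatorname{Im}\lambda>2c_0$, with $\varepsilon$ small, then $|\mathcal Q(g\cdot\mathcal W)-\mathcal Q(\mathcal W)|\lesssim\varepsilon$ uniformly in $\mathcal W$.*

*Proof.* (a) For a constant vector $v$, the function $f_v=(T^{-1}-I)v$ lies in $\mathcal W_T$. If $f\in\mathcal W_T$, then $Tf$ is holomorphic in $\mathbb C_+$. The residue theorem gives
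$$
\frac1{2\pi i}\int f_v^\dagger f=\frac{v^\dagger}{2\pi i}\int(T-I)f=-v^\dagger\ell(f).
$$
Taking conjugates shows that the coordinates of $f_v$ in the basis are $G^{-1}X^\dagger v$. Thus $-T_1v=\ell(f_v)=XG^{-1}X^\dagger v$.

(b) By Cauchy's estimates, $g^{\pm1}$ act on $\mathcal R$ as $1+O(\varepsilon)$. Each unit vector of $\mathcal W$ is then within $O(\varepsilon)$ of $g\cdot\mathcal W$, and conversely. So the two projections differ by $O(\varepsilon)$, and (3.1) applies. ∎

**Proposition 1.** *Let Schwartz data $q_0^k$ converge to $q_0$ in $H^{0,s}$, and mark the associated objects by a superscript $k$. For large $k$ they satisfy Assumption 2.1, and $R^k\to R$ in $H^s$. The limit $\tilde q^k=2\lim_{\lambda\to i\infty}\lambda M^k_{12}$ exists, and for every $(x,t)$,*
$$
q^k-\tilde q^k\longrightarrow\mathcal Q(Me^{-it\theta\Lambda}\cdot\mathcal W_0).\tag{3.2}
$$

*Proof.* By (S1) and Rouché's theorem, for large $k$ the function $\det a^k$ has exactly $N$ zeros in $\overline{\mathbb C}_+$, and they converge to the $\lambda_j$. Rank-one projections form a compact set. Hence any sequence of Darboux matrices with these zeros has a convergent subsequence.

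By the maximum principle, any limit of $T_{a^k}$ has the property that characterizes $T_a$. So $T_{a^k}\to T_a$, and Lemma 1 gives $R^k\to R$. By Lemma 3, $M^k\to M$ locally uniformly in $\mathbb C_+$.

Fix $(x,t)$ and let $T^k=T_{F^k}$. The matrix
$$
Y=(T^k)^{-1}F^k\operatorname{diag}(a_0^k,I)^{-1}
$$
is holomorphic and invertible in $\mathbb C_+$ and equals $I+O(\lambda^{-1})$. By (2.1), $Y^\dagger Y=V^k$ on $\mathbb R$. Continued to $\mathbb C_-$ as $(Y^\sharp)^{-1}$, it solves RHP 1, so $Y=M^k$. Now (S2) gives $q^k-\tilde q^k=2(T^k_1)_{12}$.

By (S2) again,
$$
\Psi^k=T^kM^ke^{-it\theta\Lambda}W^k=F^k(\lambda;x,t)\,e^{-it\theta\Lambda}F^k(\lambda;0,0)^{-1}
$$
is the solution of the Lax pair that equals $I$ at $(0,0)$. It is therefore entire in $\lambda$, and its determinant is $e^{-it\theta\operatorname{tr}\Lambda}$.

Suppose $T^k\to T$ along a subsequence. Then $\Psi^k$ converges locally uniformly in $\mathbb C_+\setminus\mathcal Z$, and hence in $\mathbb C_+$. The limit $\Psi$ is holomorphic and invertible, and $T^{-1}\Psi=Me^{-it\theta\Lambda}W$. Thus $\mathcal W_T=Me^{-it\theta\Lambda}\cdot\mathcal W_0$. By Lemma 4(a), every subsequential limit of $q^k-\tilde q^k$ is the one in (3.2). ∎

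### 3.2 Factorization of the jump and its local form

Let $\check R=(I+RR^\dagger)^{-1}R\in H^s$ and $J_0=\operatorname{diag}\big(I+RR^\dagger,(I+R^\dagger R)^{-1}\big)$. Then
$$
V=U(-Re^{-2it\theta})\,L(-R^\dagger e^{2it\theta})=L(-\check R^\dagger e^{2it\theta})\,J_0\,U(-\check Re^{-2it\theta}).\tag{3.3}
$$
Let $\Delta=\operatorname{diag}(\Delta_1,\Delta_2)$ be the solution given by Lemma 3 for the jump equal to $J_0$ on $(-\infty,\xi)$ and to $I$ on $(\xi,\infty)$.

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$. We extend a function $f(\lambda)=\int e^{i\lambda k}\hat f(k)\,dk$ to the plane by
$$
f^e(\lambda)=\int e^{i\lambda k}\,\chi\big(\langle k\rangle\operatorname{Im}\lambda/c_0\big)\hat f(k)\,dk .
$$
Write $z=z_1+iz_2$. The next lemma is proved in Appendix A.

**Lemma 5.** *Let $\|f\|_{H^s}\lesssim1$. Then $f^e$ is bounded and continuous, is smooth off $\mathbb R$, equals $f$ on $\mathbb R$, and vanishes for $|z_2|\ge c_0$. Moreover*
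$$
\iint|\bar\partial f^e|^2|z_2|^{1-2s}\,dz_1dz_2\lesssim1,\qquad \Big|f^e(\lambda)-\sum_{j\le m}\frac{f^{(j)}(\xi)}{j!}z^j\Big|\lesssim|z|^\sigma .
$$

Let $\Sigma_j=\xi+e^{(2j-1)\pi i/4}\mathbb R_+$ for $1\le j\le4$, oriented from left to right, and let $\Sigma=\bigcup\Sigma_j$. The $+$ side of each ray is the upper one.

**Lemma 6.** *There are $\rho_0\gtrsim1$ and a polynomial $A$ in $z$, with bounded coefficients, such that for $|z|\le\rho_0$,*
$$
\begin{aligned}
\Delta_1R^e\Delta_2^{-1}&=(z^2)^{i\kappa_1}A+O(|z|^\sigma)\quad\text{on }\Sigma_4,\\
\Delta_1\check R^e\Delta_2^{-1}&=(z^2)^{i\kappa_1}A+O(|z|^\sigma)\quad\text{on }\Sigma_2.
\end{aligned}
$$
*For fixed $\xi$, the polynomial $A$ depends continuously on $R\in H^s$.*

*Proof.* For Hermitian $K_0$, Duhamel's formula gives
$$
\|e^{iK_0+Y}\|\le e^{\|Y\|},\qquad \|e^{iK_0+Y}-e^{iK_0+\tilde Y}\|\le\|Y-\tilde Y\|\,e^{\|Y\|+\|\tilde Y\|}.\tag{3.4}
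$$
Let $r$ be the Taylor polynomial of $R$ at $\xi$ of degree $m$. On a disc $|z|\le2\rho$ with $\rho\gtrsim1$, define
$$
K_1=-\frac{\log(I+rr^\sharp)}{2\pi},\qquad K_2=-\frac{\log(I+r^\sharp r)}{2\pi},\qquad K=\operatorname{diag}(K_1,-K_2).
$$
Since $K=K(\xi)+O(z)$ and $K(\xi)$ is Hermitian, (3.4) shows that $z^{\pm iK}$ is bounded.

Thus $\hat\Delta=\Delta z^{-iK}$ is bounded and holomorphic in the disc slit along $z<0$. On the slit,
$$
\hat\Delta_+-\hat\Delta_-=\Delta_-\big(J_0-e^{-2\pi K}\big)(z^{-iK})_+=O(|z|^\sigma).
$$
Let $\mathcal C$ consist of the counterclockwise circle $|z|=2\rho$ and the slit, oriented to the right. Put $g=\hat\Delta$ on the circle and $g=\hat\Delta_+-\hat\Delta_-$ on the slit. Then $\hat\Delta$ is the Cauchy integral of $g$. Define
$$
h=\operatorname{diag}(h_1,h_2)=\sum_{j=0}^m\frac{z^j}{2\pi i}\int_{\mathcal C}\frac{g(\zeta)\,d\zeta}{(\zeta-\xi)^{j+1}},\qquad A=h_1\,r\,h_2^\sharp.\tag{3.5}
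$$
The integrals converge because $m<\sigma$. They are continuous in $R$ by Lemma 3 and dominated convergence.

For $|z|\le\rho$ and $|\arg z|\le3\pi/4$, expanding the Cauchy kernel gives
$$
|\hat\Delta-h|\lesssim|z|^{m+1}\Big(1+\int_0^\infty\frac{\tau^{\sigma-m-1}}{\tau+|z|}\,d\tau\Big)\lesssim|z|^\sigma .
$$
Since $\hat\Delta\hat\Delta^\sharp=I$, the polynomial $hh^\sharp-I$ is $O(z^{m+1})$. So $h(\xi)$ is unitary, and on a smaller disc $|z|\le\rho_0$,
$$
\kappa_1=h_1K_1h_1^{-1}+O(z^{m+1}).\tag{3.6}
$$

We have $\Delta_1=\hat\Delta_1z^{iK_1}$, $\Delta_2^{-1}=z^{iK_2}\hat\Delta_2^\sharp$ and $rK_2=K_1r$. By Lemma 5,
$$
R^e=r+O(|z|^\sigma),\qquad \check R^e=e^{2\pi K_1}r+O(|z|^\sigma).
$$
Also, $(z^2)^{iK_1}$ equals $z^{2iK_1}$ on $\Sigma_4$ and $z^{2iK_1}e^{2\pi K_1}$ on $\Sigma_2$. Hence both left-hand sides in the lemma equal
$$
h_1(z^2)^{iK_1}h_1^{-1}A+O(|z|^\sigma).
$$
By (3.4) and (3.6), replacing $h_1(z^2)^{iK_1}h_1^{-1}$ with $(z^2)^{i\kappa_1}$ costs $O\big(|z|^{m+1}(1+|\log|z||)\big)$, which is $O(|z|^\sigma)$. ∎

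### 3.3 Contour deformation

The set $\Sigma\cup\mathbb R$ cuts the plane into sectors $\Omega_1,\dots,\Omega_6$, numbered counterclockwise from $\Omega_1=\{0<\arg z<\pi/4\}$. Put $\Xi=I$ in $\Omega_2\cup\Omega_5$, and
$$
\Xi=\begin{cases}L(R^{e\sharp}e^{2it\theta})&\text{in }\Omega_1,\\ U(\check R^ee^{-2it\theta})&\text{in }\Omega_3,\\ L(-\check R^{e\sharp}e^{2it\theta})&\text{in }\Omega_4,\\ U(-R^ee^{-2it\theta})&\text{in }\Omega_6.\end{cases}
$$
Each exponential has modulus $e^{-4t|z_1z_2|}$ in its sector. By Lemma 3, the function $M^{(1)}=M\Xi\Delta^{-1}$ is therefore bounded, uniformly in $x$ and $t$.

By (3.3), $M^{(1)}$ has no jump on $\mathbb R$. On $\Sigma_1,\dots,\Sigma_4$ its jump is $V^{(1)}=\Delta\tilde V\Delta^{-1}$, where $\tilde V$ equals, respectively,
$$
L(-R^{e\sharp}e^{2it\theta}),\quad U(-\check R^ee^{-2it\theta}),\quad L(-\check R^{e\sharp}e^{2it\theta}),\quad U(-R^ee^{-2it\theta}).
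$$
Define the model jump
$$
V^P=\begin{cases}L\big(-A^\sharp(z^2)^{-i\kappa_1}e^{2it\theta}\big)&\text{on }\Sigma_1\cup\Sigma_3,\\ U\big(-(z^2)^{i\kappa_1}Ae^{-2it\theta}\big)&\text{on }\Sigma_2\cup\Sigma_4.\end{cases}
$$
Lemma 6 and its image under $\sharp$ give
$$
|V^{(1)}-V^P|\lesssim|z|^\sigma e^{-2t|z|^2},\qquad |z|\le\rho_0.\tag{3.7}
$$
For $0\le\beta<\sigma$, Lemma 5 and the Cauchy–Schwarz inequality give, with $\bar\partial$ taken inside the open sectors,
$$
\iint|z_2|^{-\beta}|\bar\partial\Xi|\lesssim\Big(\int_0^\infty\!\!\int_{z_2}^\infty z_2^{2s-1-2\beta}e^{-8tz_1z_2}\,dz_1dz_2\Big)^{1/2}\lesssim_\beta t^{\beta/2}\epsilon_t.\tag{3.8}
$$

### 3.4 The model problem and the proof of Theorem 1

Let $D_\nu$ be the parabolic cylinder function. Put $d_\nu(\zeta)=\zeta^{-\nu}e^{\zeta^2/4}D_\nu(\zeta)$ for $\operatorname{Re}\zeta>0$, and extend it evenly to $\operatorname{Re}\zeta<0$.

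Let $y=2\sqrt t\,z$ and $\delta_t=t^{-1/2}\log t$. In the disc $\mathbb D=\{|z|\le1/\log t\}$ define
$$
P=\begin{pmatrix}d_{i\kappa_1}(e^{i\pi/4}y)&\dfrac1{2z}\,d_{-1-i\kappa_1}(e^{-i\pi/4}y)\,u\\[2mm] -\dfrac1{2z}\,u^\sharp\, d_{-1+i\kappa_1}(e^{i\pi/4}y)&d_{-i\kappa_2}(e^{-i\pi/4}y)\end{pmatrix}.\tag{3.9}
$$
Here $\kappa_1$, $\kappa_2$ and $u$ are functions of $\lambda$. By (3.4), $(4t)^{\pm i\kappa_1}$ is bounded in $\mathbb D$, so $u$ and $u^\sharp$ are $O(t^{-1/2})$ there. Appendix B proves the following.

**Lemma 7.** *For large $t$, $P$ is holomorphic in $\mathbb D\setminus\Sigma$, the matrices $P^{\pm1}$ are uniformly bounded, and $P_+=P_-V^P$ on $\Sigma\cap\mathbb D$. On $\partial\mathbb D$ we have $P=\sum_{j=0}^{m+1}P_j+O(\delta_t^{m+2})$.*

Each $z^jP_j$ is holomorphic and $O(t^{-j/2})$ in $\mathbb D$. We claim that
$$
B_j=O(\delta_t^j)\ \text{ in }\mathbb D,\qquad E_j=\sum_{l=1}^jE_{jl}z^{-l},\quad E_{jl}=O(t^{-j/2}\log^{j-l}t).\tag{3.10}
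$$
Suppose this holds below the index $j$. Then the sum in (1.3) has a pole of order at most $j$ and is $O(\delta_t^j)$ on $\partial\mathbb D$. Cauchy's estimates bound the $E_{jl}$, and the maximum principle bounds the holomorphic function $B_j$. This proves (3.10) by induction.

Put $B=\sum_{j=0}^{m+1}B_j$. Since $P_0=I$, the recursion (1.3) gives
$$
BP=E+O(\delta_t^{m+2})\quad\text{on }\partial\mathbb D.\tag{3.11}
$$

**Proposition 2.** *For every $R\in H^s$ and large $t$, we have $M=SE\Delta$ on $\operatorname{Im}\lambda>2c_0$, where $|S-I|\lesssim\epsilon_t/\operatorname{Im}\lambda$.*

*Proof.* Let $M^{\rm app}=BP$ in $\mathbb D$ and $M^{\rm app}=E$ outside. Its inverse is bounded, by Lemma 7 and (3.10). So $S=M^{(1)}(M^{\rm app})^{-1}$ is uniformly bounded on $\mathbb C$.

The distribution $\nu=\bar\partial S$ consists of an area density and of the jumps of $S$ along $\Sigma\cup\partial\mathbb D$. The real axis and the intersection points contribute nothing, since $S$ is bounded and its boundary values on $\mathbb R$ agree almost everywhere. The parts of $\nu$ have the following total variations.

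- The area density $M(\bar\partial\Xi)\Delta^{-1}(M^{\rm app})^{-1}$ contributes $O(\epsilon_t)$, by (3.8).
- The jump on $\Sigma\cap\mathbb D$ contributes $O\big(\int_0^\infty\tau^\sigma e^{-2t\tau^2}d\tau\big)=O(\epsilon_t)$, by (3.7).
- The jump on $\Sigma\setminus\mathbb D$ is $O(e^{-2t|z|^2})$ and contributes $O(e^{-t/\log^2t})$.
- The jump on $\partial\mathbb D$ contributes $O(\delta_t^{m+2})$, by (3.11). This is $O(\epsilon_t)$ because $m+1>\sigma$.

Thus $\nu$ is a measure of total variation $O(\epsilon_t)$, supported in $|\operatorname{Im}\lambda|\le c_0$.

The difference between $S$ and the Cauchy transform of $\nu$ is entire by Weyl's lemma. It lies in $L^1(\mathbb C)+L^\infty(\mathbb C)$, so it is constant. Letting $\lambda\to i\infty$ identifies the constant:
$$
S(\lambda)=I+\frac1\pi\int\frac{d\nu(\zeta)}{\lambda-\zeta}.\tag{3.12}
$$
For $\operatorname{Im}\lambda>2c_0$ we have $\Xi=I$ and $M^{\rm app}=E$, and the claim follows. ∎

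*Proof of Theorem 1.* Take $q_0^k$ as in Proposition 1 and apply Proposition 2 to $R^k$. Since $\Delta^k$ is block diagonal and tends to $I$ as $\lambda\to i\infty$,
$$
\big|\tilde q^k-2(\operatorname{Res}_\xi E^k)_{12}\big|\lesssim\epsilon_t
$$
uniformly in $k$ and $x$.

By Lemma 6, $E^k\to E$ for each $(x,t)$. For fixed $t$, a subsequence of $q^k(\cdot,t)$ converges to $q(\cdot,t)$ almost everywhere. Hence (3.2) gives, for almost every $x$,
$$
q=2(\operatorname{Res}_\xi E)_{12}+\mathcal Q(Me^{-it\theta\Lambda}\cdot\mathcal W_0)+O(\epsilon_t).
$$
By Proposition 2 and Lemma 4(b) with $g=S$, we may replace $M$ by $E\Delta$ at a further cost of $O(\epsilon_t)$. This is (1.4). ∎

### 3.5 Sharpness of the remainder

*Proof of Theorem 2.* Let $\mathcal X$ be the Banach space of $R\in H^s$ supported in $[0,1]$. By Lemma 1, every small $R\in\mathcal X$ comes from a small $q_0\in H^{1,s}$. For such data $a$ is close to $I$, so Assumption 2.1 holds with $N=0$.

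For $x\ge0$ we have $\xi\le0$. Then $r=A=0$ and $\Delta=E=B=P=I$, so the explicit terms in (1.4) vanish.

Now take $x=0$. The jump relation for $M_{12}$ gives
$$
q(0,t)=\frac1{\pi i}\int(M_-)_{11}\,Re^{-2it\lambda^2}d\lambda .
$$
This holds first for small Schwartz data. It extends to small $H^{1,s}$ data by Lemmas 1 and 3 and continuity of the flow in $H^1$.

Upper triangular factors do not change the first block column of $S=M\Xi$. So that column of $\nu$ is supported in $\overline\Omega_1\cup\overline\Omega_4$. A point of $\overline\Omega_6$ is at distance at least $|z_2|$ from this set. Put $\beta=\frac12\min(\sigma,1)$. Then (3.12) gives, in $\Omega_6\cup\Sigma_4$,
$$
|M_{11}-I|\lesssim\min(1,\epsilon_t/|z_2|)\le(\epsilon_t/|z_2|)^\beta .
$$
Apply Stokes' formula in $\Omega_6$ to $(M_{11}-I)R^ee^{-2it\lambda^2}$. Use (3.8) for the area term and $|R^e|\lesssim|\lambda|^\sigma$ on $\Sigma_4$. This yields
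$$
q(0,t)=\mathcal L_t(R)+O(\epsilon_t\,t^{-\sigma\beta/2}),\qquad \mathcal L_t(R)=\frac1{\pi i}\int Re^{-2it\lambda^2}d\lambda.\tag{3.13}
$$

Choose a matrix function $\phi\in C_c^\infty(0,1)$ with $\int\phi e^{-2i\lambda^2}d\lambda\ne0$. For $t\ge1$, the functions $t^{-\sigma/2}\phi(\sqrt t\lambda)$ are bounded in $\mathcal X$. Their images under $\mathcal L_t$ are a fixed nonzero multiple of $\epsilon_t$. Hence $\|\mathcal L_t\|\gtrsim\epsilon_t$.

We may enlarge $\omega$ so that $\omega(t)\ge t^{-\sigma\beta/2}$. By the uniform boundedness principle, there is $R\in\mathcal X$ for which $\mathcal L_t(R)/(\epsilon_t\omega(t))$ is unbounded along integer times. The same holds for every small nonzero multiple of $R$. Now (3.13) finishes the proof. ∎

## Appendix A

*Proof of Lemma 1.* The term of degree $l$ in the Volterra series is
$$
\mathcal I_l(\lambda)=i^l\int_{x_1<\dots<x_l}\cdots q_0(x_2)\,q_0^\dagger(x_1)\,e^{-2i\lambda Y}dx,\qquad Y=x_1-x_2+\dots\pm x_l,
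$$
with the factors $q_0^\dagger$ and $q_0$ alternating. The even terms sum to $a-I$ and the odd terms to $b$.

We have $\langle Y\rangle^s\le l^s\sum_j\langle x_j\rangle^s$. In the $j$th summand, replace the variable $x_j$ by $Y$. Apply Plancherel's theorem in $Y$ and Minkowski's inequality in the other variables, which remain ordered. This gives
$$
\|\mathcal I_l\|_{H^s}\lesssim l^{s+1}\|q_0\|_{H^{0,s}}\frac{\|q_0\|_{L^1}^{l-1}}{(l-1)!}.
$$
So $a-I$ and $b$ are sums of bounded homogeneous polynomials in $(q_0,q_0^\dagger)$, converging uniformly on bounded sets. This proves continuity.

For odd $l$, translating $q_0$ by $\tau$ multiplies $\mathcal I_l$ by $e^{-2i\lambda\tau}$. Differentiate in $\tau$ and argue as before to get
$$
\|\lambda\mathcal I_l\|_{L^2}\lesssim l\,\|q_0'\|_{L^2}\frac{\|q_0\|_{L^1}^{l-1}}{(l-1)!}.
$$
Hence $q_0\mapsto-(ba^{-1})^\dagger$ is real analytic near $0$ as a map from $H^{1,s}$ to $H^{s,1}$. Its derivative at $0$ is the isomorphism $q_0\mapsto i\int e^{2i\lambda x}q_0\,dx$. The inverse function theorem applies. ∎

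*Proof of Lemma 3.* Let $\Pi_-$ be the orthogonal projection onto $\mathcal H_-$, and write $Y_-=I+f$. The problem is equivalent to
$$
\Pi_-(fJ)=-\Pi_-(J-I).
$$
The operator on the left is self-adjoint and at least $c^{-1}$ on $\mathcal H_-$. So there is a unique solution.

In each half-plane, $YY^\sharp-I$ is a sum of $L^1$ and $L^2$ Hardy functions. Both of its boundary values equal $Y_-JY_-^\dagger-I$. The Fourier transform of this function is locally integrable and supported at $0$, so it vanishes.

Thus $YY^\sharp=I$, which gives $Y_+^\dagger Y_+=J$ and $Y_-^\dagger Y_-=J^{-1}$. The boundary values have norm at most $\sqrt c$, and the Poisson formula carries this bound to the interior.

Finally, $\Pi_-((f-\tilde f)J)=-\Pi_-(\tilde Y_-(J-\tilde J))$. This bounds $Y_--\tilde Y_-$, and the jump relation then bounds $Y_+-\tilde Y_+$. ∎

*Proof of Lemma 5.* We have $\hat f\in L^1$, and $|e^{i\lambda k}|\le e$ on the support of the cutoff. This gives the qualitative statements.

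The operator $\bar\partial$ acts only on the cutoff. By Plancherel's theorem,
$$
\int|\bar\partial f^e|^2dz_1\lesssim\int_{c_0/2\le|z_2|\langle k\rangle\le c_0}\langle k\rangle^2|\hat f|^2dk .
$$
Integrating against $|z_2|^{1-2s}dz_2$ produces the weight $\langle k\rangle^{2s}$. This proves the first estimate.

For the second, note that
$$
\Big|e^{izk}\chi(\langle k\rangle z_2/c_0)-\sum_{j\le m}\frac{(izk)^j}{j!}\Big|\lesssim\min\big\{(|z|\langle k\rangle)^{m+1},(|z|\langle k\rangle)^m\big\}.
$$
Since $m<\sigma<m+1$, the right-hand side multiplied by $\langle k\rangle^{-s}$ has $L^2_k$ norm $O(|z|^\sigma)$. The Cauchy–Schwarz inequality completes the proof. ∎

## Appendix B

We use three classical properties of $D_\nu$ [24, Chapter XVI]. First, $D_\nu(\zeta)$ is entire in $(\nu,\zeta)$. Second, uniformly for bounded $\nu$ and $|\arg\zeta|\le\pi/2$,
$$
d_\nu(\zeta)\sim\sum_{k\ge0}\frac{(-\nu)_{2k}}{k!\,(-2\zeta^2)^k},\qquad\zeta\to\infty.\tag{B.1}
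$$
Third,
$$
D_\nu(\zeta)=e^{i\pi\nu}D_\nu(-\zeta)+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}e^{i\pi(\nu+1)/2}D_{-\nu-1}(-i\zeta).
$$
For $\tau>0$, with boundary values taken from the right half-plane, the last identity becomes
$$
d_\nu(-i\tau)-d_\nu(i\tau)=-\frac{i\sqrt{2\pi}}{\Gamma(-\nu)}\,\tau^{-2\nu-1}e^{-\tau^2/2}d_{-\nu-1}(\tau).\tag{B.2}
$$
The reflection formula for $\Gamma$ gives
$$
\gamma(\kappa)\gamma^\sharp(\kappa)\,(e^{-2\pi\kappa}-1)=-\kappa.\tag{B.3}
$$

*Proof of Lemma 7.* Put $\alpha=e^{2it\xi^2}(4t)^{-i\kappa_1}A$. Then
$$
\frac u{2z}=\frac{\gamma(\kappa_1)\alpha}y,\qquad (z^2)^{i\kappa_1}Ae^{-2it\theta}=(y^2)^{i\kappa_1}e^{-iy^2/2}\alpha .
$$
We also have
$$
\kappa_1\alpha=\alpha\kappa_2,\quad \alpha^\sharp\kappa_1=\kappa_2\alpha^\sharp,\quad \alpha\alpha^\sharp=e^{-2\pi\kappa_1}-I,\quad \alpha^\sharp\alpha=e^{-2\pi\kappa_2}-I.
$$
The jump relation is pointwise in $\lambda$, so we may treat $\alpha$ and $\alpha^\sharp$ as fixed parameters.

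On $\Sigma_4$ write $y=\tau e^{-i\pi/4}$. Only the second block column of $P$ jumps. The argument of $d_\nu$ in that column is $-i\tau$ on the $+$ side and, by evenness, $i\tau$ on the $-$ side. We must show that the jump equals the first block column multiplied on the right by $-\tau^{2i\kappa_1}e^{\pi\kappa_1/2-\tau^2/2}\alpha$. By (B.2), the two block entries reduce to
$$
\frac{\sqrt{2\pi}\,e^{3\pi i/4}\gamma(\kappa)}{\Gamma(1+i\kappa)}=e^{\pi\kappa/2},\qquad
-\frac{i\sqrt{2\pi}}{\Gamma(i\kappa)}=e^{\pi\kappa/2+i\pi/4}\gamma^\sharp(\kappa)(e^{-2\pi\kappa}-1).
$$
The first identity is the definition of $\gamma$, and the second follows from (B.3).

On $\Sigma_1$ only the first block column jumps, and (B.2) leads to the images of these two identities under $\sharp$. The symmetry $P(-y)=\Lambda P(y)\Lambda$ then gives the jumps on $\Sigma_2$ and $\Sigma_3$.

In $\mathbb D$, each $\kappa_j$ is within $O(1/\log t)$ of a bounded Hermitian matrix. So (B.1) may be inserted into the functional calculus with uniform bounds. This shows that $P$ is bounded for $|y|\ge1$. On $\partial\mathbb D$ we have $|y|=2/\delta_t$, and (B.1) gives the stated expansion with the terms (1.2).

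For $|y|\le1$, every block of $P$ is a bounded matrix times a power $|y|^{\pm i\kappa_j}$. These powers are bounded by (3.4), because
$$
|\kappa_j(\lambda)-\kappa_j(\xi)|\,\big|\log|y|\big|\lesssim|z|\big(\log t+|\log|z||\big)\lesssim1 .
$$

Finally, $\det P$ is bounded and has no jumps, so it is holomorphic in $\mathbb D$. It equals $1+O(\delta_t)$ on $\partial\mathbb D$, and hence throughout $\mathbb D$. Therefore $P^{-1}$ is bounded. ∎
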